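# A short proof of the uniqueness of large isoperimetric regions in asymptotically Schwarzschild–anti-de Sitter manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodosh, Eichmair, Shi and Zhu proved that in a 3-manifold asymptotic to Schwarzschild–anti-de Sitter, with positive mass and scalar curvature $R\ge-6$, large isoperimetric regions are bounded by leaves of the canonical foliation. We give a short proof. It rests on one second-variation inequality, with constant test function, for a perturbed isoperimetric problem. It uses neither inverse mean curvature flow nor the Hawking mass, and it treats all genera at once. It also proves existence, and it allows the horizon to be disconnected and not outermost.

## 1. Introduction

Let $(M,g)$ be a smooth, complete, connected Riemannian 3-manifold with compact boundary. It is *asymptotic to Schwarzschild–anti-de Sitter with mass $m>0$* if the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^3$ and, in polar coordinates,
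$$g=d\hat r^2+\Big(\sinh^2\hat r+\frac{2m}{3\sinh \hat r}\Big)g_{S^2}+Q,\qquad Q=O_2(e^{-5\hat r}).$$
Here $O_2$ bounds a tensor and its first two derivatives in the hyperbolic metric.

For a surface with unit normal $\nu$, put $h(X,Y)=g(\nabla_X\nu,Y)$ and $H=\operatorname{tr}h$. The normal of a region points outward, and the normal of $\partial M$ points into $M$.

Regions $E\subset M$ are measurable sets of finite volume $|E|$, taken modulo null sets. We write $\partial E$ for the boundary in the interior of $M$, and $|\partial E|$ for its area in the sense of De Giorgi. As in [5], regions are regarded as containing the horizon. Thus the perimeter $P(E)$ is $|\partial E|$ plus the area of the part of $\partial M$ not covered by $E$. Equivalently, it is the perimeter of $M\setminus E$ in an extension of $M$ across $\partial M$. Put
$$I(V)=\inf\{P(E):|E|=V\}.$$
A region $\Omega$ is *isoperimetric* if $P(\Omega)=I(|\Omega|)$.

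The canonical foliation is given by the following result. "Stable" refers to volume-preserving variations.

**Theorem A** (Rigger [14], Neves–Tian [13]). *The end of $M$ is foliated by stable constant mean curvature spheres. There are constants $\hat r_0$ and $C_0$ such that a stable constant mean curvature sphere $\Sigma$ is a leaf whenever it encloses $\{\hat r=\hat r_0\}$ and $\max_\Sigma\hat r-\frac65\min_\Sigma\hat r<-C_0$.*

We prove the following.

**Theorem 1.** *Let $(M,g)$ be asymptotic to Schwarzschild–anti-de Sitter with mass $m>0$. Assume that $R\ge-6$ and that $H\le2$ on $\partial M$, which may be empty or disconnected. There is $V_0$ such that, for each $V\ge V_0$, there is exactly one isoperimetric region of volume $V$. It is bounded by $\partial M$ and a leaf of the canonical foliation.*

### Previous results

Corvino, Gerek, Greenberg and Krummel [7] treated exact Schwarzschild–anti-de Sitter, following Bray [3]. Chodosh [5] treated its compact perturbations. He also proved that large isoperimetric regions exist under general asymptotics, and that $R\ge-6$ cannot be dropped.

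The best previous result is the main theorem of Chodosh, Eichmair, Shi and Zhu [6, Theorem 1.2]. It is Theorem 1 under the stronger assumption that $\partial M$ is connected and is the only closed surface with $H=2$. I know of no other proof of it. Their proof combines Theorem A with:

- existence, Hawking mass bounds and a lower bound for the renormalized volume, all obtained by weak inverse mean curvature flow [4, 5];
- the exhaustion theorem of Ji, Shi and Zhu [10];
- a pinching theorem for stable spheres of bounded Hawking mass [6, Theorem 1.1], which uses the Christodoulou–Yau inequality, the De Lellis–Müller estimate and quantitative uniformization;
- a separate argument for positive genus, which needs fine estimates for the foliation.

### What is new

The proof below uses none of these four ingredients. Beyond elementary geometry, its inputs are the isoperimetric inequality in $\mathbb H^3$, the standard theory of almost-minimizing boundaries, and Theorem A. As in [6], Theorem A serves to identify a surface as a leaf. We apply it only after proving that the surface is a radial graph with oscillation $o(1)$. The intermediate result [6, Theorem 1.1] is bypassed, not reproved.

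The main idea is to minimize $P(E)-\int_E\psi$, where $\psi=\varepsilon e^{-5r/2}$ near infinity and $r$ is a radial coordinate. Since $5/2>2$, the weight is integrable. Since $5/2<3$, it prevents minimizers from drifting away and contributes the good sign to the second variation. For small $\varepsilon$, the weight may have either sign on a compact set. This gives a sharp inequality for a whole family of weights (Proposition 4), and varying the weight shows that large isoperimetric regions exhaust $M$. A direct volume comparison then centers them.

Several of the tools are familiar. Differentiating the profile along parallel surfaces is due to Bavard–Pansu [1] and Bray [3]. The weight is used as in Gromov's $\mu$-bubbles [9], and it plays the role of Schoen and Yau's perturbation to strictly positive scalar curvature [16]. Umbilic limit surfaces appear in [5, 10]. Step 3 of Proposition 4 adapts an argument in [6, Appendix E]. The centering argument is in the spirit of the effective volume comparison of Eichmair and Metzger [8].

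## 2. Comparison with hyperbolic space

We first adjust the radial coordinate so that $g$ dominates the hyperbolic metric. Choose $L$ with $|Q|\le Le^{-5\hat r}$, and set
$$r=\hat r+\tfrac{8m}{3}e^{-3\hat r}-Le^{-5\hat r},\qquad \bar g=dr^2+\sinh^2r\,g_{S^2}.$$
Taylor expansion gives
$$g-\bar g=\big(16me^{-3r}+O(e^{-5r})\big)dr^2+\big(2L+\tfrac{16m}3+o(1)\big)e^{-5r}\sinh^2r\,g_{S^2}+Q .$$
Hence, for a large $r_0$, we have on $\{r\ge r_0-2\}$
$$g\ge\bar g,\qquad g=\bar g+16me^{-3r}dr^2+O_2(e^{-5r}).\tag{1}$$
In particular, $1-O(e^{-3r})\le|\nabla r|\le1$ and
$$\nabla^2r=\coth r\,(g-dr^2)+O(e^{-3r}).\tag{2}$$
By (1), $g$ agrees up to $O_2(e^{-5r})$ with the exact metric $(1+s^2-2m/s)^{-1}ds^2+s^2g_{S^2}$, where $s=\sinh r$. That metric has radial Ricci curvature $-2-2m/s^3$ and tangential Ricci curvature $-2+m/s^3$. Therefore
$$\operatorname{Ric}+2g=8me^{-3r}(g-3\,dr^2)+O(e^{-5r}).\tag{3}$$

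Let $\bar I$ be the isoperimetric profile of $\mathbb H^3$. It is attained by balls, so $\bar I(\pi\sinh 2t-2\pi t)=4\pi\sinh^2t$. Thus $\bar I$ is concave and subadditive, $\bar I'>2$, and as $v\to\infty$,
$$\bar I(v)=2v+2\pi\log(1+v)+O(1),\quad \bar I'(v)=2+\frac{2\pi+o(1)}v,\quad \bar I''(v)=-\frac{2\pi+o(1)}{v^2}.\tag{4}$$
Consequently,
$$\bar I(a)+\bar I(b)-\bar I(a+b)\ge2\pi\log(1+\min\{a,b\})-C.\tag{5}$$

For $t\ge r_0$, let $S_t=\{r=t\}$, and let $B_t$ be the compact part of $M$ that it encloses. Write $d\mathrm{vol}_{\bar g}=(1-f)\,d\mathrm{vol}_g$. By (1),
$$0\le f=8me^{-3r}+O(e^{-5r}).$$
So $f$ is integrable, and the *renormalized volume*
$$\mathcal V=\lim_{t\to\infty}\big(|B_t|-\pi\sinh 2t+2\pi t\big)$$
exists. Since $g\ge\bar g$, the hyperbolic isoperimetric inequality gives
$$|\partial E|\ge\bar I\Big(|E|-\int_Ef\Big)\qquad\text{if }E\cap B_{r_0}=\emptyset,\tag{6}$$
$$P(E)\ge\bar I\Big(|E|-\mathcal V+\int_{M\setminus E}f\Big)\qquad\text{if }E\supset B_{r_0}.\tag{7}$$
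For $E=B_t$, the two sides of (7) are the $g$-area and the $\bar g$-area of $S_t$. By (1), they differ by $O(e^{-3t})$. Using this, and applying (7) to $E\cup B_{r_0}$, we obtain
$$P(B_t)=\bar I(|B_t|)-2\mathcal V+o(1),\qquad P(E)\ge\bar I(|E|)-C\ \text{ for every }E.\tag{8}$$

## 3. Standard facts about minimizers

A *weight* is a smooth function $\psi$ that vanishes near $\partial M$ and satisfies $\|\psi\|_{C^1}+\|\psi\|_{L^1}\le1$. Put
$$J(E)=P(E)-\int_E\psi,\qquad I_\psi(V)=\inf\{J(E):|E|=V\}.$$
Then $I_0=I$. By (8), $I_\psi=\bar I+O(1)$ uniformly in $\psi$.

A region $\Omega$ is a *$\Lambda$-minimizer* if $P(\Omega)\le P(E)+\Lambda|E\triangle\Omega|$ for every $E$.

**Lemma 2.** *There are constants $V_1$, $C$ and $\Lambda$, independent of $\psi$, with the following properties.*

*(a) For all $E$ and $v\ge0$, we have $I_\psi(|E|+v)\le J(E)+\bar I(v)$. For each $V$, equality holds for some pair $(\Omega,v)$ with $|\Omega|+v=V$. We call this a minimizing pair for $V$.*

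*(b) If $V\ge V_1$ and $W\ge0$, then $I_\psi(V)\le I_\psi(W)+C|V-W|$.*

*(c) If $(\Omega,v)$ is a minimizing pair for $V\ge V_1$, then $\Omega$ is a $\Lambda$-minimizer.*

*Proof.* (a) This is the usual splitting argument; compare [15]. By the coarea formula, there are $t_j\to\infty$ such that the area of $E\cap S_{t_j}$ tends to zero. Adding to $E\cap B_{t_j}$ a distant ball of volume $v+|E\setminus B_{t_j}|$ proves the inequality.

Now let $E_j$ be a minimizing sequence for $I_\psi(V)$. After passing to a subsequence, $E_j\to\Omega$ in $L^1_{\rm loc}$. By the coarea formula and a diagonal argument, there are $t_j\to\infty$ such that $E_j\cap B_{t_j}\to\Omega$ in $L^1$ and the area of $E_j\cap S_{t_j}$ tends to zero. Apply lower semicontinuity to $E_j\cap B_{t_j}$, and (6) to $E_j\setminus B_{t_j}$. This gives $I_\psi(V)\ge J(\Omega)+\bar I(V-|\Omega|)$.

(b) If $W\notin[V/2,2V]$, the claim follows from $I_\psi=\bar I+O(1)$. Otherwise, let $X$ be a smooth vector field that vanishes on $B_{r_0}$ and equals $\partial_r$ far out. It is bounded in $C^1$, and $\operatorname{div}X\to2$ at infinity. So the images $E_\tau$ of a region under its flow satisfy $\frac d{d\tau}|E_\tau|\ge|E_\tau|$ while $|E_\tau|$ is large.

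Take $E$ nearly optimal for $I_\psi(W)$. Then $|E_\tau|=V$ for some $|\tau|\le2|V-W|/V$, and
$$J(E_\tau)-J(E)\le C|\tau|\,(P(E)+|E|)\le C|V-W|.$$

(c) By (b) and (a), $J(\Omega)+\bar I(v)=I_\psi(V)\le J(E)+\bar I(v)+C|E\triangle\Omega|$. Take $\Lambda=C+1$. ∎

Fix this $\Lambda$. We use the following standard interior properties of $\Lambda$-minimizers in dimension three. See [11, Chapters 21 and 26–28], and [2] for variable coefficients.

* **Regularity.** The boundary $\partial\Omega$ is an embedded $C^{1,\alpha}$ surface. It is smooth if its weak mean curvature is the restriction of a smooth function.
* **Density.** Let $x\in\partial\Omega$ with $r(x)\ge r_0$, and let $0<\sigma\le1$. In the ball of radius $\sigma$ about $x$, both $\Omega$ and its complement have volume at least $c\sigma^3$, and $\partial\Omega$ has area between $c\sigma^2$ and $C\sigma^2$. The constants are uniform by (1).
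* **Compactness.** A sequence of $\Lambda$-minimizers has a subsequence that converges in $L^1_{\rm loc}$. The boundaries converge locally in the Hausdorff sense, and in $C^1$ with multiplicity one. The same holds for metrics that converge locally in $C^2$. In particular, it holds with limit in $\mathbb H^3$ if we recenter at points tending to infinity.

The density estimate shows that a $\Lambda$-minimizer of finite volume is bounded. Comparison with $\Omega\cup B_t$ gives
$$|\partial\Omega\cap B_t|\le|S_t|+\Lambda|B_t|.\tag{9}$$

## 4. There are no horospheres

**Lemma 3.** *For every $\rho\ge r_0$ there is $c>0$ with the following property. Let $\Sigma$ be a smooth closed component of the boundary of a $\Lambda$-minimizer. If $\Sigma$ meets $B_\rho$ and $|\Sigma|\ge1/c$, then*
$$\int_\Sigma|h-g|^2\ge c .$$

*Proof.* Otherwise there are such surfaces $\Sigma_k\subset\partial\Omega_k$, meeting $B_\rho$, with $|\Sigma_k|\to\infty$ and $\int_{\Sigma_k}|h-g|^2\to0$. Fix a large $t>\rho$. By (9) and connectedness, there are points $x_k\in\Sigma_k\cap S_{t+1}$ for large $k$. Pass to limits $x_k\to x$ and $\Omega_k\to\Omega$. Let $S$ be the component of $\partial\Omega\cap\{r>t\}$ through $x$. It is properly embedded in $\{r>t\}$.

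For a local graph, the condition $h=g$ has the form $D^2u=\Phi(y,u,Du)$ with $\Phi$ smooth. The graphs of $\Sigma_k$ converge in $C^1$ and satisfy this equation up to errors that tend to zero in $L^2$. Hence $S$ is smooth and has $h=g$.

Put $w=dr(\nu)$. By the Codazzi equation, $\operatorname{Ric}(\nu,Y)=0$ for $Y$ tangent to $S$. Since $m\ne0$, (3) gives
$$|w|\,|\nabla^Sr|=O(e^{-2r}),\qquad\text{while}\qquad w^2+|\nabla^Sr|^2=1+O(e^{-3r}).$$
As $S$ is connected and $t$ is large, one of the following holds on all of $S$.

*Case 1: $|\nabla^Sr|=O(e^{-2r})$.* Follow a unit-speed geodesic of $S$ with $\dot r(0)\ge0$. By (2) and $w\le1$,
$$\ddot r=\coth r\,(1-\dot r^2)-w+O(e^{-3r})\ge e^{-2r}.$$
So $r$ increases, and the geodesic exists for all positive time. Moreover, $\frac d{d\tau}(e^{2r}\dot r)\ge1$. This contradicts the boundedness of $e^{2r}\dot r$.

*Case 2: $w=O(e^{-2r})$.* Follow a flow line of $\nabla^Sr$. It also exists for all positive time. By (2) and $h=g$,
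$$\dot w=(1-w\coth r)|\nabla^Sr|^2+O(e^{-3r})\ge\tfrac12 .$$
This contradicts $w\le1$. ∎

## 5. The main inequality

**Proposition 4.** *Let $\phi$ be a smooth function that vanishes near $\partial M$ and equals $e^{-5r/2}$ outside some $B_\rho$. If $\varepsilon>0$ is small enough and $\psi=\varepsilon\phi$, then*
$$\liminf_{V\to\infty}\big(I_\psi(V)-\bar I(V)\big)\ge-2\mathcal V-\int_M\psi .$$

*Proof.* Take $\varepsilon$ small enough that $\psi$ is a weight. It will be restricted once more in Step 4.

We first record that the weight makes distant balls cheaper than balls in $\mathbb H^3$. Let $D\subset M\setminus B_{r_0}$ be a $\bar g$-geodesic ball with $|D|\ge v_0>0$. By (1), and by integrating over an inner collar of fixed width,
$$|\partial D|\le\bar I(|D|)+C\int_{\partial D}e^{-3r}\le\bar I(|D|)+C(v_0)\int_De^{-3r}.$$
So, if $D$ lies outside a compact set that depends only on $v_0$ and $\psi$, then
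$$|\partial D|-\int_D\psi\le\bar I(|D|)-\frac12\int_D\psi .\tag{10}$$

**Step 1. Choice of volumes.** The function $\theta=I_\psi-\bar I$ is bounded and continuous on $[V_1,\infty)$. Let $\ell$ be its lower limit at infinity. Choose $W_k\to\infty$ with $\theta(W_k)\to\ell$, and put
$$a_k=\theta(W_k)-\inf_{V\ge W_k/2}\theta(V)+\frac1k,\qquad q_k(V)=4a_k\Big(\frac V{W_k}-1\Big)^2 .$$
Then $a_k\to0$. On $[W_k/2,3W_k/2]$, the function $\theta+q_k$ is larger at the endpoints than at $W_k$. It therefore attains its minimum $c_k$ at an interior point $V_k$. Since $\theta(V_k)\le\theta(W_k)$, we have $\theta(V_k)\to\ell$.

The smooth function $F_k=\bar I-q_k+c_k$ touches $I_\psi$ from below at $V_k$. By (4),
$$\lambda_k:=F_k'(V_k)=2+\frac{2\pi+o(1)}{V_k},\qquad F_k''(V_k)=-\frac{2\pi+o(1)}{V_k^2}.\tag{11}$$

**Step 2. Smooth minimizers.** Let $(\Omega_k,v_k)$ be a minimizing pair for $V_k$, with $k$ large. The region $\Omega_k$ is bounded. If $v_k>0$, then by (10) a distant ball $D$ of volume $v_k$ would give $J(\Omega_k\cup D)<I_\psi(V_k)$. So $v_k=0$, and
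$$J(E)\ge F_k(|E|)\quad\text{whenever $|E|$ is near $V_k$, with equality for }E=\Omega_k.\tag{12}$$

Let $d=\operatorname{dist}(\cdot,\partial M)$, and fix $\lambda$ with $2<\lambda<\lambda_k$. Since $H\le2$ on $\partial M$, we have $\Delta d\le\lambda$ and $\psi=0$ on every thin enough collar $U=\{d<\sigma\}$. For almost every such $\sigma$, the divergence theorem for $\nabla d$ on $U\setminus\Omega_k$ gives
$$J(\Omega_k\cup U)-J(\Omega_k)\le\int_{U\setminus\Omega_k}\Delta d\le\lambda\,|U\setminus\Omega_k|.$$
For small $\sigma$, this contradicts (12) unless $|U\setminus\Omega_k|=0$. So $\Omega_k$ contains a neighborhood of $\partial M$. By (12) and regularity, $\partial\Omega_k$ is a smooth closed surface with
$$H=\lambda_k+\psi .$$

**Step 3. One component carries all but a bounded amount of the area.** Divide the components of $\partial\Omega_k$ into two groups, $\Sigma'$ and $\Sigma''$. Let $E'$ consist of the points of $M\setminus B_{r_0}$ from which a generic path to infinity, within $M\setminus B_{r_0}$, crosses $\Sigma'$ an odd number of times. This bounded set is well defined because $M\setminus B_{r_0}$ is simply connected. Define $E''$ in the same way.

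Then $\partial E'\subset\Sigma'\cup S_{r_0}$, $\partial E''\subset\Sigma''\cup S_{r_0}$, and $\Omega_k\setminus B_{r_0}\subset E'\cup E''$. We may assume that $a:=|E'|\le b:=|E''|$. Using (6), we get
$$\bar I(a)\le|\Sigma'|+C,\qquad\bar I(b)\le|\Sigma''|+C,\qquad a+b\ge V_k-C.$$
Since $|\Sigma'|+|\Sigma''|=\bar I(V_k)+O(1)$, inequality (5) gives $a\le C$. Hence $b\ge V_k-C$, so $|\Sigma''|\ge\bar I(V_k)-C$. Thus $|\Sigma'|\le C_1$, with $C_1$ independent of $k$ and of the division.

Now add up the components one at a time, and let $\Sigma_k$ be the one at which the total area first exceeds $C_1$. The earlier components have total area at most $C_1$. By what we just proved, so do the later ones. Therefore
$$|\partial\Omega_k\setminus\Sigma_k|\le2C_1,\qquad|\Sigma_k|=(2+o(1))V_k.\tag{13}$$

**Step 4. Second variation.** Move $\Sigma_k$ with unit normal speed, keeping the other components fixed. By (12), the second derivative of $J(E)-F_k(|E|)$ is nonnegative:
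$$\int_{\Sigma_k}\big(|h|^2+\operatorname{Ric}(\nu,\nu)+\partial_\nu\psi\big)\le-F_k''(V_k)\,|\Sigma_k|^2 .$$
The Gauss equation, with $K$ the Gauss curvature, can be written as
$$|h|^2+\operatorname{Ric}(\nu,\nu)=\tfrac12(R+6)+\tfrac12|h-g|^2+\tfrac12(H-2)^2+3(H-2)-K .$$
We have $R\ge-6$ and $H=\lambda_k+\psi$. Also $\int_{\Sigma_k}K\le4\pi$, because $\Sigma_k$ is connected. With (11) and (13), this gives
$$\begin{aligned}\int_{\Sigma_k}\Big(\tfrac12|h-g|^2+3\psi+\partial_\nu\psi\Big)&\le4\pi-3(\lambda_k-2)|\Sigma_k|-F_k''(V_k)|\Sigma_k|^2\\&=4\pi-12\pi+8\pi+o(1)=o(1).\end{aligned}$$
Outside $B_\rho$, we have $3\psi+\partial_\nu\psi\ge\psi/2$. Hence, with $C_\phi$ depending only on $\phi$,
$$\int_{\Sigma_k}|h-g|^2+\int_{\Sigma_k\setminus B_\rho}\psi\le C_\phi\,\varepsilon\,|\Sigma_k\cap B_\rho|+o(1).\tag{14}$$

The bound (9) and the constant $c$ of Lemma 3 do not depend on $\varepsilon$. We require $C_\phi\,\varepsilon\,(|S_\rho|+\Lambda|B_\rho|)<c$. Then (14) and Lemma 3 show that $\Sigma_k\cap B_\rho=\emptyset$ for large $k$. Using (14) again, $\int_{\Sigma_k}\psi\to0$. So the area of $\Sigma_k$ in each compact set tends to zero.

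Pass to a convergent subsequence of $\Omega_k$. By (13), the boundary of the limit has finite area. By the density estimate, it is bounded. Thus there are $t_0>r_0$ and $t_k\to\infty$ such that $\partial\Omega_k$ misses the shell $B_{t_k}\setminus B_{t_0}$ for large $k$.

**Step 5. Conclusion.** Suppose that the shell lies outside $\Omega_k$ along a subsequence. Put $G_k=\Omega_k\cap B_{t_0}$ and $E_k=\Omega_k\setminus B_{t_k}$. Since $f$ and $\psi$ are integrable, (6) gives
$$J(\Omega_k)\ge J(G_k)+\bar I(|E_k|)-o(1).$$
Let $D_k$ be the $\bar g$-ball with $|D_k|=|E_k|$ that touches a fixed, sufficiently large sphere $S_t$ from outside at a fixed point. These balls eventually contain a fixed ball, so $\int_{D_k}\psi$ is bounded below by a positive constant. By (10), $J(G_k\cup D_k)<J(\Omega_k)$ for large $k$. This contradicts minimality.

So the shell lies inside $\Omega_k$. Put $b_k=|B_{t_0}\setminus\Omega_k|$, which is bounded. By (7) and (4),
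$$P(\Omega_k)\ge P(\Omega_k\cup B_{t_0})\ge\bar I(V_k)+2b_k-2\mathcal V-o(1).$$
Since $|\psi|\le1$, we also have $\int_{\Omega_k}\psi\le\int_M\psi+b_k+o(1)$. Subtracting gives $\ell=\lim\theta(V_k)\ge-2\mathcal V-\int_M\psi$. ∎

**Corollary 5.** *Let $(\Omega_k,v_k)$ be minimizing pairs for the weight $0$ and volumes $V_k\to\infty$. Then there are $\rho_k\to\infty$ such that $B_{\rho_k}\subset\Omega_k$ for large $k$.*

*Proof.* Let $\psi=\varepsilon\phi$ be as in Proposition 4. By Lemma 2(a) and (8),
$$I_\psi(V_k)\le I(V_k)-\int_{\Omega_k}\psi\le\bar I(V_k)-2\mathcal V-\int_{\Omega_k}\psi+o(1).$$
Proposition 4 then gives $\liminf_k\int_{M\setminus\Omega_k}\phi\ge0$.

Apply this with $\phi-N\eta$ in place of $\phi$, where $N>0$ and $\eta\ge0$ is smooth with compact support in the interior of $M$. We obtain
$$\limsup_{k\to\infty}\int_{M\setminus\Omega_k}\eta\le\frac{\|\phi\|_{L^1}}N .$$
Since $N$ and $\eta$ are arbitrary, $|B_t\setminus\Omega_k|\to0$ for every $t$. By the density estimate, $\Omega_k$ contains $B_t\setminus B_{r_0}$ for large $k$.

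Finally, filling in $G_k=B_{r_0}\setminus\Omega_k$ lowers $P$ by the full perimeter of $G_k$, which is at least $c|G_k|^{2/3}$. So $c|G_k|^{2/3}\le\Lambda|G_k|$. As $|G_k|\to0$, this forces $|G_k|=0$ for large $k$. ∎

## 6. Proof of Theorem 1

Let $(\Omega_k,v_k)$ be any minimizing pairs for the weight $0$ and volumes $V_k\to\infty$. We show that, for large $k$, the region $\Omega_k$ is bounded by $\partial M$ and a leaf, and $v_k=0$.

This proves the theorem. Indeed, minimizing pairs exist for every volume, and every isoperimetric region $\Omega$ gives a minimizing pair $(\Omega,0)$. Distinct leaves are nested, so they enclose distinct volumes.

By Lemma 2(a), $\Omega_k$ is isoperimetric for its own volume. By Corollary 5, it contains $B_{\rho_k}$ with $\rho_k\to\infty$. So $\Sigma_k:=\partial\Omega_k$ is a smooth, closed, stable surface of constant mean curvature $H_k$, possibly disconnected. Define $T=T_k$ by $|B_T|=|\Omega_k|$.

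**Step 1. All but a bounded area of $\Sigma_k$ lies near $S_T$.** We have $P(\Omega_k)\le P(B_T)$, and (7) is an equality for $B_T$ up to $O(e^{-3T})$. Since $\bar I'>2$, it follows that
$$\int_{B_T\setminus\Omega_k}f-\int_{\Omega_k\setminus B_T}f\le Ce^{-3T}.$$
The two domains have equal volume, so we may subtract the constant $8me^{-3T}$ from $f$. Since $m>0$, we get
$$Z:=\int_{\Omega_k\triangle B_T}|e^{-3r}-e^{-3T}|\le Ce^{-3T}+C\int_{\Omega_k\triangle B_T}e^{-5r}.$$
In the last integral, the part with $r\ge T-1$ is $O(e^{-3T})$. The part with $\rho_k\le r<T-1$ is at most $2e^{-2\rho_k}Z$, and can be absorbed. Thus
$$\int_{\Omega_k\triangle B_T}|e^{3(T-r)}-1|\le C.$$

Fix $\delta\in(0,1)$. If $x\in\Sigma_k$ and $|r(x)-T|\ge2\delta$, then the density estimate shows that the ball of radius $\delta$ about $x$ contributes at least $c(\delta)>0$ to this integral. A covering argument and the upper area density bound give
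$$\big|\Sigma_k\cap\{|r-T_k|\ge2\delta\}\big|\le C(\delta).\tag{15}$$

**Step 2. All of $\Sigma_k$ lies near $S_T$.** Compare $\Sigma_k$ with coordinate spheres at the points where $r|_{\Sigma_k}$ is largest and smallest. This gives $H_k\ge2-o(1)$ and $H_k\le2+o(1)$, respectively. So $H_k\to2$.

Given $x_k\in\Sigma_k$, use isometries of $\mathbb H^3$ to move $x_k$ and $\partial_r|_{x_k}$ to a fixed point and vector. The metrics converge to $\bar g$, and $r-r(x_k)$ converges to a Busemann function $\beta$. Along a subsequence, $\Omega_k$ converges to a set $\Omega_\infty\subset\mathbb H^3$ whose boundary is smooth and has $H=2$.

Take $x_k$ to be maximum points of $r|_{\Sigma_k}$, or minimum points. Then $\Omega_\infty$ is contained in, or contains, the horoball $\{\beta<0\}$, and the two boundaries touch. Horospheres have $H=2$. By the strong maximum principle, $\partial\Omega_\infty$ contains the horosphere $\{\beta=0\}$, which has infinite area. Hence
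$$\big|\Sigma_k\cap\{|r-r(x_k)|<\delta\}\big|\to\infty .$$
By (15), $|r(x_k)-T_k|\le3\delta$ for large $k$. This applies to every subsequence and every $\delta$, so
$$\max_{\Sigma_k}|r-T_k|\to0.\tag{16}$$

**Step 3. $\Sigma_k$ is a leaf.** By (16), the limit $\Omega_\infty$ equals $\{\beta<0\}$ for every choice of $x_k\in\Sigma_k$. The boundaries converge in $C^1$, so $\nu-\partial_r\to0$ uniformly on $\Sigma_k$. Each radial ray therefore crosses $\Sigma_k$ transversally and only outward, and hence exactly once. Thus $\Sigma_k$ is a radial graph over $S^2$. By (16) and Theorem A, it is a leaf for large $k$.

**Step 4. No volume is lost.** By (8),
$$\bar I(|\Omega_k|)+\bar I(v_k)\le\bar I(|\Omega_k|+v_k)+C.$$
Since $|\Omega_k|\to\infty$, inequality (5) gives $v_k\le C_2$ for a constant $C_2$. If $v_k>0$, the first variation that transfers volume between $\Omega_k$ and $v_k$ vanishes, by Lemma 2(a). Then
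$$H_k=\bar I'(v_k)\ge\bar I'(C_2)>2 .$$
This is impossible for large $k$, because $H_k\to2$. So $v_k=0$. ∎

**Remark 6 (the formulation in [6]).** In [6], one maximizes volume for given area among compact regions that contain a neighborhood of $\partial M$. Such a maximizer, of volume $V\ge V_0$, is isoperimetric in our sense. Otherwise the leaf enclosing volume $V$ would have less area, and adding a distant ball would give a competitor with equal area and more volume. So Theorem 1 contains [6, Theorem 1.2].

Conversely, $I$ is strictly increasing for large $V$, since it is continuous and pushing a leaf inward decreases its area. So every large leaf uniquely maximizes volume for its area.

**Remark 7 (renormalized volume).** Lemma 2(a) with $E=\emptyset$ gives $I_\psi\le|\partial M|+\bar I$. Choosing $\phi$ with $\int_M\phi<0$ in Proposition 4 yields
$$\mathcal V+\tfrac12|\partial M|>0 .$$
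This inequality is an input in [6] and a consequence here. For more general asymptotics, see [4, 5], and [12] for manifolds without boundary.
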